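\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{How to gather asynchronously among liars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mobile agents with distinct labels have to halt at a common node of an unknown anonymous graph. They cannot leave marks, and they communicate only when they meet. An asynchronous adversary controls the pace of every agent, and up to $f\ge1$ agents are Byzantine. How many good agents are needed for deterministic gathering? The answer is known for synchronous agents, while the existing algorithms for asynchronous ones need authenticated whiteboards at the nodes. We determine the answer for both standard kinds of Byzantine behavior. If Byzantine agents cannot forge labels, the number is exactly $2f+1$. Our algorithm knows neither the size of the graph nor the size of the team, and the cost of each good agent is polynomial in the size of the graph and linear in the length of its own label. With $2f$ good agents gathering is impossible even in a known graph. If labels can be forged, no number of good agents is enough: a single Byzantine agent prevents gathering in a known ring.
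\end{abstract}

\section{Introduction}

{\bf The problem and the model.}
Several mobile agents, dropped at different nodes of an unknown network, must come to one node and stop there. This is the {\em gathering} problem. We study it when two difficulties are present together: the agents are asynchronous, and some of them are Byzantine. For synchronous agents, the smallest number of good agents that guarantees gathering in spite of $f$ Byzantine ones is known exactly \cite{DPP,BDD}. Our aim is to find this number for asynchronous agents.

The network is a finite simple connected graph $G$ with $n$ nodes. Nodes are anonymous, and the edges at a node of degree $d$ carry port numbers $0,\dots,d-1$. Edges are segments that intersect only at common endpoints, and agents are points. Agents have distinct positive integer labels and start at distinct nodes. The starting node $h_a$ of agent $a$ is its {\em home}. Agents run the same deterministic algorithm. They have unbounded memory and no clocks, and they cannot mark the graph. At a node, an agent sees the degree and its port of entry. It can take a port, stay until some meeting makes it move, or {\em halt}. A halted agent never moves again, but visitors can still read its memory.

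Asynchrony is modeled as in \cite{DGKKPV,CLP}. An agent chooses its {\em route}, that is, the sequence of its edges, and an adversary decides how it moves along this route. Once a port is taken, the adversary moves the agent continuously in the edge, with arbitrary speeds, pauses and reversals. It must bring the agent to the other end in finite time, and the traversal ends at the first arrival there. A late start is a special case of a pause. Only finitely many traversals, meetings and messages occur in a bounded time.

Agents {\em meet} when they are at the same point, be it a node or a point inside an edge. They then see one another's labels and can talk, and whatever is said is heard by all those present. Talking and computing take no time. An agent perceives nothing at a positive distance, so it does not see from which side another agent comes. Inside an edge, an agent faces the node to which it is going, and two agents that meet there can tell whether they face the same way. (This matters only in an edge with the same port number at both ends. In other edges the port numbers reveal it.)

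At most $f\ge 1$ agents are {\em Byzantine}, and the others are {\em good}. A Byzantine agent moves continuously in the graph as the adversary pleases, faces either way and says anything. Following \cite{DPP}, it is {\em weakly} Byzantine if it always shows its own label, and {\em strongly} Byzantine if it may show any label at each meeting. A good agent initially knows only its label and $f$. An algorithm {\em gathers} the good agents if each of them eventually halts and they all halt at the same node. As in \cite{HNOI}, they may halt at different times. The {\em cost} of an agent is the number of its edge traversals.

\medskip\noindent
{\bf Our results.}
We give a deterministic algorithm that gathers any team with at least $2f+1$ good agents and at most $f$ weakly Byzantine agents, in any graph. The cost of a good agent is polynomial in $n$ and linear in the length of its own label. We show that $2f$ good agents are not enough, even if the graph and the size of the team are known. For strongly Byzantine agents we show that gathering is impossible for $f=1$ and any number $g\ge2$ of good agents, even in a known ring. The minimum number of good agents is therefore as follows, the last column being new.

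\begin{center}
\begin{tabular}{l|c|c|c}
 & synchronous, & synchronous, & asynchronous,\\
 & $n$ known & $n$ unknown & $n$ known or not\\ \hline
weakly Byzantine \cite{DPP} & $1$ & $f+2$ & $2f+1$\\
strongly Byzantine \cite{DPP,BDD} & $f+1$ & $f+2$ & no number suffices
\end{tabular}
\end{center}

Our starting point is the {\em tunnel} of Czyzowicz, Labourel and Pelc \cite{CLP}: if each agent builds into its route a replay of what the other one may be doing, then no schedule can keep them apart. They use one tunnel to obtain one meeting. We make tunnels recur, so that an agent which completes a certain closed walk has met {\em every} good agent during that walk, whatever their progress. Such a walk takes the place of a time-out. It allows us to simulate synchronous rounds among all good agents, including those that the adversary keeps motionless. This does not conflict with the impossibility of asynchronous consensus \cite{FLP}, because a slow agent, unlike a slow process, cannot avoid being visited and read.

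\medskip\noindent
{\bf Discussion of limitations.}
Our negative results show that neither the number of good agents nor the authenticity of labels can be given up. Next, one cannot require a halting agent to announce that all good agents have already arrived. Indeed, a good agent held for a long time in its first edge looks like a faulty agent that stays there forever. This was observed for crash faults by Pelc \cite{Pe}. Finiteness of the graph is needed as well: on the infinite line, two teams placed far enough apart would halt without noticing each other. Some global knowledge, which for us is $f$, is necessary even for synchronous agents \cite{HES}. Finally, we do not know if our algorithm can do without the comparison of directions inside an edge, and we have not tried to reduce the degree of the polynomial bounding its cost, which is large.

\medskip\noindent
{\bf Related work.}
Asynchronous rendezvous of two fault-free agents in graphs was introduced in \cite{DGKKPV}, and shown in \cite{CLP} to be feasible in every connected countable graph. Dieudonn\'e, Pelc and Villain \cite{DPV} achieved polynomial cost in finite graphs. We borrow from them the nesting of explorations and the idea of pushing the other agent forward by repeating a walk. Their rendezvous theorem concerns the first meeting of agents that execute their routes from the beginning, whereas we need meetings after an arbitrary past.

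Byzantine gathering was introduced by Dieudonn\'e, Pelc and Peleg \cite{DPP}, who settled the weakly Byzantine case for synchronous agents. The strongly Byzantine case was settled by Bouchard, Dieudonn\'e and Ducourthial \cite{BDD}. Faster algorithms for larger teams were given in \cite{BDL,HNOI}, and the algorithm of \cite{HNOI} simulates a consensus protocol. All these papers rely on synchronous rounds.

The closest results to ours are those of Tsuchida, Ooshita and Inoue \cite{TOI} and of Pelc \cite{Pe}. In \cite{TOI} the agents are asynchronous and the faults are weakly Byzantine, but every node has an authenticated whiteboard. The first algorithm of that paper does not detect termination. The second one does, assuming also that the number $k$ of agents is known, that $f<\lceil k/3\rceil$, and that agents at the same node are synchronized. Both use far fewer moves than ours. In \cite{Pe} there are no whiteboards, but faults are only crashes, and each agent has a clock and a constant speed. We know of no earlier Byzantine gathering algorithm for asynchronous agents in arbitrary anonymous graphs without whiteboards, at any cost and for any number of good agents.

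We also use several classical ideas. Our agreement procedure is the phase king protocol \cite{BGP} combined with the relaying rule of \cite{ST}. Such a combination for unknown participants is due to Khanchandani and Wattenhofer \cite{KW}. Our map construction adapts exploration with a token \cite{CDK} and uses foldings \cite{St}. The first negative result follows the pattern of three scenarios from \cite{PSL,FLM}. The second one combines multiple identities \cite{Do} with an argument in the spirit of covering proofs \cite{BL}.

\section{Preliminary notions and results}

A {\em walk} is a sequence of consecutive directed edges. We view a walk $Q$ with $m$ edges as a continuous map from $[0,m]$ into $G$, and we call the elements of $[0,m]$ {\em positions} of $Q$. An agent is {\em confined} to $Q$ during a time interval if its location is $Q(\varphi(\tau))$, for a continuous function $\varphi$ of the time $\tau$. The following is the form in which we use the tunnel argument of \cite{CLP}.

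\begin{proposition}\label{tunnel}
If an agent traverses the whole walk $Q$ while another agent is confined to $Q$, then at some moment they have the same position of $Q$, and hence they meet.
\end{proposition}

\begin{proof}
The position of the first agent minus that of the second is continuous, is nonpositive at the beginning and is nonnegative at the end.
\end{proof}

We next recall a consequence of Reingold's theorem \cite{Re}, as stated in \cite[Section 2]{DPV}.

\begin{proposition}\label{uxs}
There are a polynomial $P$ and a deterministic procedure which, given $N$, makes an agent at any node $u$ of any graph follow a walk $R(N,u)$ of $P(N)\ge1$ edges. If the graph has at most $N$ nodes, this walk traverses all its edges.
\end{proposition}

Our last tool is a synchronous agreement procedure. Consider $g\ge 2f+1$ good processes with distinct labels, each knowing only its label, $f$ and an initial value. In every round a good process sends one message to everybody. It receives the messages of all good processes, including its own. It also receives at most one arbitrary message from each label in a fixed set of at most $f$ faulty labels. We say {\em almost all} for ``all but at most $f$ of the messages received in this round''. A property of almost all messages holds for the messages of at least $g-f\ge f+1$ good processes.

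\medskip\noindent
{\bf Procedure {\tt Agree}.}
A process keeps a value $x$ and a list of labels, initially empty. Each message consists of the current list and of a value or the symbol $\bot$. After each round, the process adds to its list the labels of all senders and every label occurring in at least $f+1$ received lists. There are $f+1$ {\em epochs} of $f+1$ {\em phases} each. The $j$-th phase of an epoch has three rounds.
\begin{enumerate}
\item Send $x$. If almost all messages carry the same value $v$, set $y:=v$. Otherwise set $y:=\bot$.
\item Send $y$. If at least $f+1$ messages carry the same value $v\ne\bot$, set $x:=v$. The process is {\em firm} in this phase if almost all messages carry this value.
\item Send $x$. Let $K$ be the set of labels occurring in almost all lists. The {\em king} is the $j$-th smallest element of $K$. If the process is not firm and has received a value other than $\bot$ from the king, it sets $x$ to this value.
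\end{enumerate}
The procedure takes $\rho=3(f+1)^2$ rounds. Note that values are only copied and tested for equality.

\begin{proposition}\label{agree}
At the end of Procedure {\tt Agree} all good processes have the same value $x$.
\end{proposition}

\begin{proof}
Two sets of at least $g-f$ good processes intersect. Hence in each phase all values $y\neq\bot$ of good processes are equal, and only this value can occur $f+1$ times in the second round. If some good process is firm with value $v$, then $f+1$ good processes have sent $v$ in the second round, so all good processes set $x:=v$. Consequently, if all good processes choose the same good king in some phase, they end the phase with the same value, whether or not some of them are firm. If they start a phase with the same value, they are all firm and keep it.

It remains to find a phase with a common good king. After the first round all good labels are in all good lists, so they belong to every set $K$. By induction, good lists contain only good or faulty labels, and hence so do the sets $K$. If a label belongs to the set $K$ of some good process, then it occurs in $f+1$ good lists. It is then added to all good lists, and it belongs to every set $K$ in all later phases. As there are $f+1$ epochs, there is one in which no faulty label enters a set $K$ for the first time. In this epoch $K$ is the same for all good processes and all phases, and one of its $f+1$ smallest elements is good.
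\end{proof}

\section{Gathering in the weakly Byzantine scenario}

In this section there are at least $2f+1$ good agents and at most $f$ weakly Byzantine ones, except in the final proposition.

We begin with the idea of the algorithm. A good agent moves only by executing {\em sweeps}, which are closed walks determined by its label and by a guess of the size of the graph. What it hears affects only when it stops increasing the guess, when it waits and where it halts. Once the guess is large enough, each sweep forces a tunnel with every other good agent. The tunnels reveal the map of the graph and the homes of the good agents. The agents then simulate Procedure {\tt Agree} to choose a node. Two slow agents may be unable to meet for a long time, so their messages are carried by whichever agents are moving, and a message is believed when $f+1$ carriers have brought it.

\medskip\noindent
{\bf Sweeps.}
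Let $N_t=2^{2^t}$, and let $t^*$ be the least $t\ge1$ with $N_t\ge n$. Since $n\ge3$, we have $N_{t^*}\le n^2$. For $s\ge1$ put $R_s(u)=R(N_{\lfloor s/5\rfloor},u)$. Suppose that a closed walk $F(v)$ from $v$ is given for every node $v$, and let $u=u_0,u_1,\dots,u_p$ be the consecutive nodes of $R_s(u)$. We denote by $R_s[F](u)$ the closed walk that goes through $u_0,u_1,\dots,u_p,u_{p-1},\dots,u_0$ and executes $F$ at each of these $2p+1$ stops. Let $W_0$ be the empty walk, and define
\[
U_s=R_s[W_{s-1}],\qquad W_s=R_s[U_s].
\]
A {\em copy} of $W_s$ is a walk $W_s(u)$, for any node $u$, and $s$ is its {\em level}. Its length $w_s$ does not depend on $u$ or on the graph. A level is {\em large} if it is at least $5t^*$.

\begin{lemma}\label{walks}
Let $1\le r\le s$.
\begin{enumerate}
\item[(a)] $w_s\le N_{\lfloor s/5\rfloor}^{\kappa}$, for an absolute constant $\kappa$.
\item[(b)] $W_s(u)$ is a walk $V_s(u)$ followed by its reverse, and $V_r(u)$ is a prefix of $V_s(u)$.
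\item[(c)] In a concatenation of copies of levels at least $r$, any $2w_r$ consecutive edges contain a copy of $W_r$.
\item[(d)] If $s$ is large, then $U_s(u)$ traverses every edge in both directions and contains $W_{s-1}(v)$ for every node $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w_s+1=(2P(N_{\lfloor s/5\rfloor})+1)^2(w_{s-1}+1)$ and $N_0N_1\cdots N_t<N_t^2$, which gives (a). If each $F(v)$ is its own reverse, then so is $R_s[F](u)$. Moreover $W_s(u)$ begins with $W_{s-1}(u)$. This gives (b). By induction on $s$, the walk $W_s(u)$ consists of copies of $W_r$ separated by single edges, which gives (c). Part (d) follows from Proposition~\ref{uxs}.
\end{proof}

For an agent $a$, a {\em block} of level $s$ is the walk $W_s(h_a)$. A {\em unit} of level $s$ consists of $2w_{s+1}+1$ such blocks, and a {\em letter} of level $s$ consists of two such units. The {\em code} of a label with binary digits $\varepsilon_1,\dots,\varepsilon_m$ is the sequence
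\[
0,\ 2+\varepsilon_1,\ 1,\ 2+\varepsilon_2,\ 1,\ \dots,\ 2+\varepsilon_m,\ 1,\ 4 .
\]
The {\em sweep of order $t$} of an agent is obtained from the code of its label by replacing each term $j$ with a letter of level $5t+j$. When a code is repeated, consecutive terms always differ. Since $0$ and $4$ mark the two ends, the code of one label never occurs as a contiguous part of a repetition of the code of another label.

A route is {\em regular} if it is a prefix of the concatenation of the agent's sweeps of orders $1,2,\dots,t^*,t^*,t^*,\dots$. Every traversal, block, unit or letter of such a route occupies a closed time interval. We count waiting as a part of the next traversal, and we regard a halted agent as held forever at the beginning of its next traversal.

Let $x$ and $y$ be good agents with regular routes. We say that $x$ {\em catches} $y$ in a time interval $J$ if, for some large $s$, agent $x$ traverses a copy of $W_s$ during $J$, and throughout $J$ agent $y$
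\begin{enumerate}
\item[(i)] remains within a single traversal, or
\item[(ii)] executes only blocks of levels smaller than $s$.
\end{enumerate}

\begin{lemma}\label{sweep}
Suppose that a good agent $a$ executes a sweep of order $t^*$ without waiting, and let $b$ be another good agent. If both routes are regular until the end of this sweep, then during this sweep one of the two agents catches the other.
\end{lemma}

\begin{proof}
Suppose not. All time intervals considered below lie within the sweep, except possibly letters of $b$ that overlap its ends. We first prove the following.

\smallskip
$(*)$ {\em If a unit of one agent, of large level $s$, is executed during the sweep and within a letter of the other agent, of large level $s'$, then $s=s'$.}
\smallskip

Let $x$ execute the unit and $y$ the letter. If $s>s'$, then $x$ catches $y$ in its first block, by (ii). Let $s<s'$. By (i), agent $y$ must finish a traversal strictly inside each of the $2w_{s+1}+1$ blocks of the unit. Hence it makes $2w_{s+1}$ complete consecutive traversals during the unit. By Lemma~\ref{walks}(c) they contain a copy of $W_{s+1}$. Meanwhile $x$ executes only blocks of level $s$, so $y$ catches $x$. This proves $(*)$.

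Let $I_1,\dots,I_k$ be the letters of the sweep, let $s_i$ be the level of $I_i$, and let $\tau_i$ be the moment between the two units of $I_i$. By the time $\tau_1$, agent $b$ has reached its sweeps of order $t^*$, since otherwise $a$ catches it in the first block, by (ii). Thus from $\tau_1$ on all its letters have large levels.

Let $J_i$ be a letter that $b$ is executing at time $\tau_i$. If $J_i$ contains a unit of $I_i$, then its level is $s_i$, by $(*)$. Otherwise $J_i$ lies within $I_i$, and $(*)$ applied to a unit of $J_i$ gives the same conclusion. As $s_i\ne s_{i+1}$, the letter $J_i$ precedes $J_{i+1}$. Any letter of $b$ strictly between them lies within $[\tau_i,\tau_{i+1}]$. If its middle moment is in $I_i$, then its first unit lies within $I_i$ and its level is $s_i$. Otherwise its second unit lies within $I_{i+1}$ and its level is $s_{i+1}$. So the levels of the letters of $b$ from $J_i$ to $J_{i+1}$ form a sequence $s_i,\dots,s_i,s_{i+1},\dots,s_{i+1}$. Consecutive letters have different levels, hence $J_{i+1}$ immediately follows $J_i$.

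It follows that the code of $a$ occurs as a contiguous part of a repetition of the code of $b$, a contradiction.
\end{proof}

\noindent
{\bf Maps.}
Whenever an agent $a$ is with an agent $b$, the latter reports the walk $\beta$ formed by its completed traversals, with all ports and degrees. Agent $a$ records $\beta$, together with the node of its own route at which $\beta$ ends. If they are at a node, this is the current node. If they are inside an edge, it is the node that $a$ has left when they face the same way, and the next node of $a$ otherwise.

From its records about $b$, agent $a$ builds a graph $\Gamma_a(b)$. It takes a path representing its own route and a separate path for each reported walk, with their ports and degrees. It identifies the first nodes of all reported walks, and it identifies the last node of each with the recorded node of its route. Then it {\em folds}: as long as two edges leave one node by the same port, it merges them and their other ends. The root of $\Gamma_a(b)$ is the first node of the route of $a$. If the reports are missing or inconsistent, the graph is undefined. It is {\em complete} if every node has an edge for each port allowed by its recorded degree.

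In a folded graph, a walk is determined by its ports together with either its first or its last node. In particular a {\em backtrack}, that is, a walk followed by its reverse, ends where it started.

\begin{lemma}\label{map}
Let $a$ and $b$ be distinct good agents.
\begin{enumerate}
\item[(a)] If $\Gamma_a(b)$ is complete, then it has at least $n$ nodes.
\item[(b)] If one of the agents catches the other during a sweep of $a$, then they meet strictly inside this sweep, and at its end $\Gamma_a(b)$ is isomorphic to $G$ rooted at $h_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_a(b)$. As $b$ tells the truth, only nodes representing the same node of $G$ are ever identified. So there is a map $\pi:\Gamma\to G$ preserving ports and degrees and sending the root to $h_a$. If $\Gamma$ is complete, the image of $\pi$ is closed under taking neighbors. Hence $\pi$ is onto, which proves (a).

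For (b), let $x$ catch $y$ with a copy of $W_s$, where $\{x,y\}=\{a,b\}$. In case (i) let $Q$ be the directed edge of the traversal of $y$, and in case (ii) let $Q=V_{s-1}(h_y)$. Then $y$ is confined to $Q$, in case (ii) by Lemma~\ref{walks}(b). By Lemma~\ref{walks}(d), the walk $U_s(u)$ contains $Q$ for every node $u$. Let $\gamma(u)$ be the part of $U_s(u)$ preceding the first occurrence of $Q$. By Proposition~\ref{tunnel}, each time $x$ executes $U_s(u)$ in its copy of $W_s$, the agents meet while $x$ is on this occurrence, and they have the same position of $Q$. The meeting in the middle copy of $U_s$ is strictly inside the sweep.

The route of $a$, and the route of $b$ up to its last report, trace walks in $\Gamma$. Let $\hat q$ be the node of $\Gamma$ at which the traversal of $y$ starts in case (i), and at which the route of $y$ starts in case (ii). Consider an execution of $U_s(u)$ by $x$ and the meeting just found. The record of this meeting identifies a node of the route of $x$ with a node of the route of $y$, both corresponding to the same integer position $j$ of $Q$. On the route of $y$, this node is reached from $\hat q$ by the first $j$ edges of $Q$, up to backtracks. (In case (ii), recall that every completed block is a backtrack.) On the route of $x$, it is reached from the start of $U_s(u)$ by $\gamma(u)$ followed by the same $j$ edges. Thus this execution of $U_s(u)$ starts at the node $\hat u$ obtained by retracing $\gamma(u)$ from $\hat q$. The node $\hat u$ depends only on $u$, and $\pi(\hat u)=u$.

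The first half of the copy of $W_s$ follows a walk $R_s$, which traverses every edge $\{u,v\}$ of $G$. It does so between an execution of $U_s(u)$ and an execution of $U_s(v)$, in some order, and these are backtracks. The meeting in the later execution ensures that the traversal is known to $a$. So $\Gamma$ has an edge between $\hat u$ and $\hat v$ with the correct ports. The nodes $\hat u$ therefore form a copy of $G$ in which every port is used. Since $\Gamma$ is connected and folded, it is equal to this copy.
\end{proof}

\noindent
{\bf The algorithm.}
The {\em name} of a node $v$ for an agent $c$ is the lexicographically first of the shortest port sequences leading from $h_c$ to $v$. Each agent $c$ hosts one process of Procedure {\tt Agree}, with the label of $c$. The values of this process are nodes, represented by their names for $c$. Its initial value is $h_c$, whose name is the empty sequence. The process only copies and compares values, so it can run before $c$ knows anything about the graph. Every agent also has a {\em counter}, initially $0$. An agent is considered to be always meeting itself.

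From the very beginning, and wherever it is, an agent $c$ does the following at meetings.
\begin{itemize}
\item It reports and records walks as described above. It shows its counter and all the messages that its process has produced so far, and it remembers the counters shown to it.
\item For each round $r$ and each label, it stores the first {\em packet} for round $r$ handed to it by the agent with this label. A packet attributes at most one message to each label.
\item For $r=1,\dots,\rho$ in turn, as soon as $f+1$ distinct agents have shown it counters at least $5r-1$, it {\em closes} round $r$. This means that its process receives a message $\mu$ from a label $b$ if at least $f+1$ stored packets for round $r$ attribute $\mu$ to $b$ (if several messages qualify, one is chosen). The process then computes its message for round $r+1$, or its final value if $r=\rho$.
\end{itemize}
The moves of an agent $a$ are given by the following code.

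\begin{tabbing}
xxx\=xxx\=xxx\=\kill
{\bf Algorithm {\tt Gather}}\\
1\> $t:=0$;\\
2\> {\bf repeat} $t:=t+1$; execute the sweep of order $t$\\
3\> {\bf until} for some $f+1$ labels $b$ other than that of $a$, the rooted graphs $\Gamma_a(b)$\\
 \>\> are complete, are isomorphic and have at most $N_t$ nodes;\\
4\> adopt this graph as the map; let $S$ be the set of agents met so far;\\
5\> locate on the map the home of each $b\in S$, by retracing a walk reported by $b$;\\
6\> {\bf for} $i:=1$ {\bf to} $5\rho$ {\bf do}\\
7\>\> set the counter to $i$ and execute the sweep of order $t$, during which:\\
8\>\>\> {\bf if} $i=5r-4$ {\bf then} collect the message for round $r$ of each agent of $S$ met;\\
9\>\>\> {\bf if} $i=5r-3$ {\bf then} hand a packet for round $r$ to each agent of $S$ met;\\
10\>\> wait until all but at most $f$ agents of $S$ have shown counters at least $i$;\\
11\> follow the sweep of order $t$ up to the first visit of the node given by\\
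 \>\> the final value of the process, and halt.
\end{tabbing}

If the reports of $b$ make no sense in line 5, its home is located arbitrarily. In line 8, at most one message is kept per agent. The packet handed to $c$ in line 9 lists the collected messages with their senders. The value in the message of $b$ is translated, using the map, from a name for $b$ to a name for $c$. Malformed messages are left out.

\begin{lemma}\label{stage}
Every good agent $a$ leaves the loop of lines 2--3 with $t=t^*$. Its map is $G$ rooted at $h_a$, its set $S$ contains all good agents, and it locates their homes correctly. Moreover, it meets every good agent during each sweep of line 7.
\end{lemma}

\begin{proof}
Among the $f+1$ labels in line 3 at least one is good. By Lemma~\ref{map}(a), the loop is therefore never left with $t<t^*$. Suppose that some good agent fails to leave it with $t=t^*$, and consider the first moment when this happens. Until then all good routes are regular. By Lemmas~\ref{sweep} and~\ref{map}(b), $\Gamma_a(b)$ is isomorphic to $G$ rooted at $h_a$, for this agent $a$ and each of the at least $2f\ge f+1$ other good agents $b$. So the condition of line 3 holds, a contradiction.

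Thus all good routes are regular at all times, and the two lemmas apply to every sweep of order $t^*$. This gives the required meetings, and shows that $S$ contains all good agents. The adopted map is $\Gamma_a(b)$ for some good $b$, so it is correct. Good agents report truthfully, so their homes are located correctly.
\end{proof}

\begin{lemma}\label{sim}
Every good agent completes the loop of lines 6--10, and by then it has closed all $\rho$ rounds. The processes of the good agents perform a synchronous execution of Procedure {\tt Agree}, in which the faulty labels are those of the Byzantine agents.
\end{lemma}

\begin{proof}
We call the sweep and the wait of the $i$-th iteration {\em sweep $i$} and {\em wait $i$}. If all good agents start sweep $i$, then by Lemma~\ref{stage} each of them shows its counter to all the others. Since $S$ contains at most $f$ agents that are not good, they all get past wait $i$. By induction they all complete the loop.

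A good agent that gets past wait $i+1$ has seen counters at least $i+1$ of all but at most $f$ good agents. Hence:

\smallskip
$(**)$ {\em If a good agent has got past wait $i+1$, in particular if its counter is at least $i+2$, then at least $f+1$ good agents have completed sweep $i$.}
\smallskip

Suppose that some good agent has got past wait $5r$. By $(**)$, $f+1$ good agents have completed sweep $5r-1$, during which they showed the counter $5r-1$ to every good agent. So every good agent has closed round $r$. For $r=\rho$ this completes the proof of the first statement. It also shows, for every $r$, that all good agents have their messages for round $r$ ready before any good agent starts sweep $5r-4$. (For $r=1$ they are ready from the start.) By Lemma~\ref{stage}, every packet for round $r$ handed by a good agent to a good agent $c$ contains the true message of every good agent, correctly translated. The translation is the same for all good carriers, because names for $c$ are unique.

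Now consider the moment when a good agent $c$ closes round $r$. Some good agent has a counter at least $5r-1$. By $(**)$, $f+1$ good agents have completed sweep $5r-3$, so $c$ has stored their packets. Thus the true message of each good agent $b$ is attributed to $b$ by at least $f+1$ packets, while any other message is attributed to $b$ by at most $f$ packets. Finally, any message received by $c$ occurs in a packet of a good agent. Its sender is therefore a real agent, and its value is $\bot$ or the name for $c$ of a node of $G$. These are the rules of a synchronous round.
\end{proof}

\begin{theorem}\label{main}
Algorithm {\tt Gather} gathers the good agents in any graph, provided that there are at least $2f+1$ of them and at most $f$ weakly Byzantine agents. The cost of a good agent whose label has $m$ bits is at most $m\cdot n^{O(1)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{sim} and Proposition~\ref{agree}, every good agent reaches line 11, and the final values of all good agents are names of the same node. Each of them finds this node on its map. It reaches the node during the first block of line 11, which visits the whole graph, and halts there.

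A good agent starts $t^*+5\rho+1$ sweeps. This number is polynomial in $n$, since $2f+1\le n$. A sweep has $2m+2$ letters. A letter of level $s\le5t^*+4$ has $2(2w_{s+1}+1)w_s$ edges, which is polynomial in $N_{t^*+1}\le n^4$ by Lemma~\ref{walks}(a).
\end{proof}

We now show that the number of good agents in Theorem~\ref{main} is optimal. Both our negative results use the following remark. Suppose that an algorithm gathers $g\ge2$ good agents in a fixed regular graph. The first decision of an agent then depends only on its label, and {\em fewer than $g$ labels fail to take a port at once}. Otherwise the adversary gives $g$ such labels to the good agents and keeps the Byzantine agents at their homes, and nobody ever moves.

\begin{proposition}\label{lower}
For every $f\ge1$ there is a graph in which no algorithm gathers $2f$ good agents in the presence of $f$ weakly Byzantine agents, even if the graph and these two numbers are known.
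\end{proposition}

\begin{proof}
Take a hypercube of dimension $d$, where $2^{d-1}\ge3f$, in which port $p$ changes coordinate $p$. Suppose that a correct algorithm exists. By the remark above, infinitely many labels start by taking the same port $p$. Form three disjoint teams $A,B,C$ of $f$ agents with such labels. Call the edges with port $p$ {\em rungs}, and place the $3f$ agents at endpoints of distinct rungs. Let $\sigma$ be the automorphism changing coordinate $p$. It preserves ports and moves every node. It also maps every rung to itself, fixing its midpoint and reversing its direction.

When two agents meet inside an edge, they obtain one bit telling whether they face the same way. A Byzantine agent {\em cheats} at such a meeting if it faces against its direction of travel. This reverses the bit for both agents. In the three executions below, until time $T$, Byzantine agents run the algorithm on the bits that they obtain, and they deviate from it only as indicated.

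In execution $E_1$ the team $C$ is Byzantine. First each of its agents goes to the midpoint of its rung, where it stays forever. Then the agents of $A\cup B$ get turns in cyclic order. In its turn, an agent that has taken a port traverses the whole edge, while the others are held at nodes. Thus every meeting involving $C$ is a meeting of exactly two agents at the midpoint of a rung. The agents of $C$ cheat when they meet agents of $A$. By correctness, at some time $T$ all agents of $A\cup B$ have halted at one node $v$.

In execution $E_2$ the team $A$ is Byzantine. Until time $T$ everybody moves as in $E_1$, the good agents of $C$ being held by the adversary. The agents of $A$ cheat when they meet agents of $C$. All bits are as in $E_1$.

In execution $E_3$ the team $B$ is Byzantine. Until time $T$ the agents of $C$ move as in $E_1$, and the homes and moves of $A\cup B$ are the images under $\sigma$ of those in $E_1$. The same meetings take place, but the reflection reverses the true bit of every meeting involving $C$. The agents of $B$ cheat when they meet agents of $C$. Again all bits are as in $E_1$.

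Hence every agent has the same history until time $T$ in the three executions. In $E_2$ the good team $B$ has halted at $v$, and in $E_3$ the good team $A$ has halted at $\sigma(v)$.

Now, in $E_2$, the team $A$ walks from $v$ to $\sigma(v)$, and in $E_3$, the team $B$ walks from $\sigma(v)$ to $v$. In both cases it uses only one rung, chosen among those not occupied by $C$, so $C$ notices nothing. Then the agents of $A$ in $E_2$ adopt the states that they now have in $E_3$, and the agents of $B$ in $E_3$ adopt the states that they now have in $E_2$. At this point all locations and states are the same in $E_2$ and $E_3$. Continue both executions with the same schedule, releasing $C$ and letting everybody follow the algorithm. The agents of $C$, which are good in both, behave identically in both. But they must halt at $v$ in $E_2$ and at $\sigma(v)\ne v$ in $E_3$.
\end{proof}

\section{Gathering in the strongly Byzantine scenario}

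Algorithm {\tt Gather} counts witnesses that it meets at different times, and this is useless if one agent can pose as many. The synchronous algorithm of \cite{BDD} counts agents that are present together instead. We show that an asynchronous adversary defeats this and every other approach.

The idea is as follows. To gather, an agent must at some point decide to stay at a node. The adversary holds it just before it arrives there. The others cannot wait for it, because it may be a fiction created by the Byzantine agent. So more and more agents become ready to stay, and in a symmetric graph the adversary can arrange that they stay at different nodes. A ring is {\em oriented} if port $0$ leads clockwise at every node.

\begin{theorem}\label{strong}
For every $g\ge2$, no algorithm gathers $g$ good agents in the presence of one strongly Byzantine agent in the oriented ring with $6g$ nodes, even if the ring and the numbers of agents are known. This remains true if the good agents need not halt, but only have to stay at a common node from some time on.
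\end{theorem}

\begin{proof}
Suppose that such an algorithm exists. By the remark preceding Proposition~\ref{lower}, which also applies to the weaker task, there are $2g-1$ labels that take a port at once. Call an agent inside an edge {\em poised} if, on finishing its traversal with no further meeting, it would take no port. Since all nodes of the ring look alike, this depends only on the history of the agent.

We first define an infinite {\em fictitious run} of $2g-1$ agents with these labels. It takes place on a circle with one node and one edge, with ports as in the ring. Each agent starts as if it were alone, enters the edge and is held at a point of its own, before meeting anybody. The agents then get turns in cyclic order, and each turn consists of {\em steps}. In the turn of $x$, as long as there is an agent ahead of $x$ in the edge, $x$ moves just past the nearest such agent, meeting it once. Each such move is a step. When nobody is ahead, there is a last step. If $x$ is poised, this step is empty. Otherwise $x$ reaches the node, takes a port, and is held inside the edge before meeting anybody. In addition, before the first step and after every step, each agent has two {\em blank} meetings. These are meetings with an imaginary silent agent that shows a fixed label and faces clockwise.

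\smallskip
{\em Claim. For any set $X$ of $g$ of these agents and any distinct homes for them, there is an execution in the ring, with good agents $X$ and one strongly Byzantine agent $z$, in which every agent of $X$ has the same history as in the fictitious run.}
\smallskip

Identify each edge of the ring with the edge of the circle, and move each agent of $X$ as in the fictitious run. Two of them meet in the ring exactly when they meet in the fictitious run and happen to be in the same edge of the ring. All other meetings that an agent of $X$ has in the fictitious run must be supplied by $z$.

Between steps, the good agents cut the ring into $g$ arcs, and $z$ is in one of them. It can meet an agent at an end of its arc either by passing it or by a {\em touch}, that is, by coming to it and going back. At each meeting it can reproduce the label, direction and words of any agent of the fictitious run. Before the first step and after every step, $z$ goes once around the ring clockwise, and then continues, for less than another lap, to an arc of its choice. It thus passes each good agent once or twice. When it first reaches an agent $x$, it supplies by a touch the meeting that $x$ has missed in the preceding step, if any. All its passes are blank meetings, and it adds one blank touch if it is going to pass $x$ only once. So $x$ has exactly the meetings of the fictitious run, in the right order. In the next step at most one pair of good agents meets, so at most one arc shrinks to a point. As $g\ge2$, agent $z$ can choose another arc and keep away from its ends during the step. This proves the claim.

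One of the following two cases occurs in the fictitious run.

{\em Case 1: at least $g$ agents make infinitely many traversals.} Let $X$ consist of $g$ of them. In the execution given by the claim, every traversal ends in finite time and no good agent ever stops moving. This is a contradiction.

{\em Case 2: at least $g$ agents make only finitely many traversals.} Let $X$ consist of $g$ of them. Let $\tau$ be the end of a series of blank meetings after which none of them reaches the node. After $\tau$, each of them is poised at the last step of each of its turns. In the ring, the edge occupied by $x\in X$ at time $\tau$ is at a fixed offset from the home of $x$. Choose the homes one by one, so that they are distinct and so that, with the edges numbered around the ring, the numbers of these $g$ edges are at cyclic distance at least $3$ from each other. This is possible, since each earlier choice excludes at most $6$ of the $6g$ nodes.

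Follow the execution of the claim until $\tau$. For each $x\in X$, choose a later moment of the fictitious run at which $x$ is poised and has had at least one meeting since $\tau$. Agent $z$ goes around the ring once more. It gives each $x$ all its meetings between $\tau$ and the chosen moment, the last one by passing it and the others by touches. Now all good agents are poised. Every arc contains a node that is not an endpoint of any of their edges. Agent $z$ goes to such a node in its arc and stays there. The adversary then lets the good agents finish their traversals. They arrive at distinct nodes, meet nobody, and remain there forever. This is again a contradiction.
\end{proof}

\section{Conclusion}

We determined when asynchronous agents that cannot mark an anonymous graph can gather in spite of $f\ge1$ Byzantine agents. If labels are authentic, $2f+1$ good agents are necessary and sufficient, whether or not the graph is known, and polynomial cost is achievable. If labels can be forged, one Byzantine agent defeats a team of any size. Thus the ability to forge labels, which costs at most $f$ additional good agents in the synchronous model, separates the possible from the impossible in the asynchronous one.

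It would be interesting to lower the cost of our algorithm, and to decide whether the comparison of directions inside an edge is needed. Also, the proof of Theorem~\ref{strong} chooses the good agents and their homes after inspecting the whole fictitious run, and so it relies on determinism. This leaves the following question.
\begin{quotation}
Can $O(f)$ good asynchronous agents with private random bits gather with probability $1$ in every anonymous graph, in the presence of $f$ strongly Byzantine agents?
\end{quotation}

\end{document}
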